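\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The sharp vanishing viscosity rate on the Wasserstein space]{The sharp rate of vanishing viscosity for convex Hamilton--Jacobi equations on the Wasserstein space}
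\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every convex Hamiltonian, we determine the worst-case error of the vanishing viscosity approximation on the Wasserstein space with Lipschitz data, up to constants that do not depend on the Hamiltonian. The error is $o(\sqrt\eps)$ exactly when the Hamiltonian is strictly convex, and it is of order $\eps^{2/3}$ in the uniformly convex case. For the Hamiltonians $|z|^p/p$ we find the optimal rate for all $p>1$ and all degrees of regularity $\gamma\in(0,2]$ of the running reward. The proofs absorb the noise into a control that looks slightly into the future. The results correct and sharpen a convergence theorem of Tangpi.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_1:\R^d\to\R$ be convex and, for $\eps\ge0$, let $v_\eps$ be the viscosity solution of
\begin{equation}\label{eq:euclid}
\partial_tv_\eps+\frac\eps2\Delta v_\eps+f_1(\partial_xv_\eps)+f_2(t,x)=0\quad\text{in }[0,1)\times\R^d,\qquad v_\eps(1,\cdot)=F.
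\end{equation}
For Lipschitz data one has $|v_\eps-v_0|\le C\sqrt\eps$, an estimate going back to Fleming \cite{Fl}. Convexity can improve this rate. If $f_1$ is uniformly convex and the data are semiconvex, the optimal rate is $\eps\log(1/\eps)$. This was proved by Chaintron and Daudin \cite{CD1,CD2} and by Cirant and Goffi \cite{CG}, after a one-dimensional result in \cite{QSTY}. These works also treat some merely Lipschitz terminal data, but they all need a one-sided second order bound on $f_2$. For $f_1=|z|^p$ with $p>2$, exponents in $(1/2,1)$ are obtained in \cite{CG}, where their optimality is left open.

We study the corresponding problem on the space $\cP_2(\R^m)$ of probability measures with finite second moment, equipped with the Wasserstein distance $\cW_2$. The equation is
\begin{equation}\label{eq:HJB}
\begin{cases}
\displaystyle\partial_t\cV_\eps+\int_{\R^m}\Big(b\cdot\partial_\mu\cV_\eps+f_1(t,\sigma^\top\partial_\mu\cV_\eps)+f_2+\frac\eps2\Tr\big[\sigma\sigma^\top\partial_x\partial_\mu\cV_\eps\big]\Big)\mu(\mathrm dx)=0,\\[2mm]
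\displaystyle\cV_\eps(1,\mu)=\int_{\R^m}F(x,\mu)\mu(\mathrm dx),
\end{cases}
\end{equation}
where $b$ and $f_2$ are evaluated at $(t,x,\mu)$ and $\sigma\in\R^{m\times d}$ is a constant matrix. All coefficients are Borel, $F$ and $f_2$ are bounded, and $\R^m\times\cP_2(\R^m)$ carries the metric $|x-x'|+\cW_2(\mu,\mu')$. We use the following conditions.
\begin{itemize}
\item[(A1)] The function $f_1(t,\cdot):\R^d\to[0,\infty)$ is convex, $f_1(t,0)=0$, and $\int_0^1\sup_{|z|\le k}f_1(t,z)\diff t<\infty$ for all $k$.
\item[(A2)] The function $b(t,\cdot,\cdot)$ is $\ell$-Lipschitz and $|b(t,0,\delta_0)|\le\ell$.
\item[(A3)] The functions $f_2(t,\cdot,\cdot)$ and $F$ are $\ell$-Lipschitz.
\end{itemize}
Let $g(t,q):=\sup_z(q\cdot z-f_1(t,z))\in[0,\infty]$, so that $g(t,0)=0$. Let $(\cF_t)$ be the completed filtration generated by a $d$-dimensional Brownian motion $W$ and an independent uniform variable known at time $0$. By the solution of \eqref{eq:HJB} we mean the value function
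\begin{equation}\label{eq:value}
\cV_\eps(s,\mu):=\sup\E\bigg[F(X(1),\mu(1))+\int_s^1f_2(t,X(t),\mu(t))-g(t,q(t))\diff t\bigg],
\end{equation}
where
\[
\mathrm dX(t)=\big(b(t,X(t),\mu(t))+\sigma q(t)\big)\diff t+\sqrt\eps\,\sigma\diff W(t),\qquad\mu(t)=\law(X(t)).
\]
The supremum is over $\cF_s$-measurable $X(s)$ with law $\mu$ and square integrable progressive $q$. A classical solution of \eqref{eq:HJB}, if there is one, equals \eqref{eq:value} (Proposition \ref{prop:verif}). The limit as $\eps\to0$ will be the deterministic value function
\begin{equation}\label{eq:limit}
\cV(s,\mu):=\sup\bigg(\int F(x,\mu(1))\,\mu(1,\mathrm dx)+\int_s^1\!\!\int\big(f_2(t,x,\mu(t))-g(t,\phi(t,x))\big)\mu(t,\mathrm dx)\diff t\bigg).
\end{equation}
Here the supremum is over continuous curves $\mu(\cdot)$ in $\cP_2(\R^m)$ and Borel fields $\phi\in L^2(\mu(t,\mathrm dx)\diff t;\R^d)$ that solve, in the sense of distributions,
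\[
\partial_t\mu(t)+\nabla\cdot\big(\mu(t)\,[b(t,\cdot,\mu(t))+\sigma\phi(t,\cdot)]\big)=0,\qquad\mu(s)=\mu.
\]
For power Hamiltonians, value functions of this kind were studied in \cite{GNT,HK}.

Our starting point is the work of Tangpi \cite{Ta}, who proposed to obtain \eqref{eq:limit} as a small noise limit by the probabilistic method of \cite{BLT}. His Theorem 1.1 asserts convergence, without a rate, for coercive $f_1$, elliptic $\sigma$, continuous $F$ and absolutely continuous $\mu$. That statement needs a correction. The second order equation in \cite{Ta} is linear in $\partial_\mu\cV_\eps$, and its solutions do not in general converge to \eqref{eq:limit}. Section \ref{sec:tagged} gives a counterexample and identifies their actual limit. The equation that does lead to \eqref{eq:limit} is \eqref{eq:HJB}.\footnote{Our comments concern the arXiv version of June 2022. We have not examined the journal version \cite{Ta2}.}

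To state the rate, put
\[
D(t,z,y):=f_1(t,z+y)+f_1(t,z-y)-2f_1(t,z),\qquad M(z,y):=1+|z|+|y|,
\]
and, with the convention $1/0=\infty$,
\begin{equation}\label{eq:rate}
\cR(\eps):=\sup_{t\in[0,1],\ z\in\R^d,\ y\ne0}\ \min\bigg\{\frac{\eps|y|}{M(z,y)\,D(t,z,y)},\ \sqrt{\frac{\eps|y|}{M(z,y)^3}}\bigg\}\in(0,\sqrt\eps\,].
\end{equation}

\begin{theorem}\label{thm:main}
Assume (A1), and let $\eps\in(0,1]$.
\begin{itemize}
\item[(i)] Under (A2) and (A3) there is a constant $C$, depending only on $d$, $\ell$ and $|\sigma|$, such that
\[
|\cV_\eps(s,\mu)-\cV(s,\mu)|\le C\,\cR(\eps)\qquad\text{for all }(s,\mu)\in[0,1]\times\cP_2(\R^m).
\]
If $F$ is only uniformly continuous, then $\cV_\eps\to\cV$ uniformly as $\eps\to0$.
\item[(ii)] Let $f_1$ be independent of $t$, and let $m=d$, $b=0$, $\sigma=\mathrm{Id}$. There are bounded $1$-Lipschitz functions $F,f_2$ and a measure $\mu$, which may depend on $\eps$, such that
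\[
\cV(0,\mu)-\cV_\eps(0,\mu)\ge\tfrac15\cR(\eps).
\]
\end{itemize}
\end{theorem}

The theorem needs no coercivity or smoothness of $f_1$, no ellipticity and no absolute continuity. Uniform continuity of $F$ cannot be replaced by continuity, see Remark \ref{rem:cont}. The rate is easy to evaluate.

\begin{corollary}\label{cor:rates}
Let $f_1$ satisfy (A1) and be independent of $t$. The optimal rate $\cR$ has the following properties as $\eps\to0$.
\begin{itemize}
\item[(a)] $\cR(\eps)=o(\sqrt\eps)$ if and only if $f_1$ is strictly convex.
\item[(b)] There is always $c>0$ with $\cR(\eps)\ge c\eps^{2/3}$. If $\partial_{zz}f_1\ge c'(1+|z|)^{-4}\mathrm{Id}$ in the sense of distributions for some $c'>0$, then $\cR(\eps)\asymp\eps^{2/3}$. This covers uniformly convex $f_1$, as well as $|z|^p/p$ for $1<p\le2$ and $\sqrt{1+|z|^2}-1$.
\item[(c)] If $f_1=|z|^p/p$ with $p\ge2$, then $\cR(\eps)\asymp\eps^{p/(2p-1)}$.
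\end{itemize}
\end{corollary}

The closest earlier result on $\cP_2$ is due to Ceccherini Silberstein and Tonon \cite{CST}. They prove the rate $\sqrt\eps$ for viscosity solutions, and a one-sided bound of order $\eps$ for classical solutions satisfying a uniform one-sided second order estimate. Their Hamiltonians need not be convex, and $\sqrt\eps$ is optimal in that generality. We do need convexity, and Theorem \ref{thm:main} improves on $\sqrt\eps$ for every strictly convex $f_1$. See also \cite{CR} for vanishing viscosity at the level of optimal mean field controls.

Our second result describes how the rate depends on the regularity of the data. For $\gamma\in(0,1]$, let $\Lambda^\gamma$ be the class of functions on $\R^m\times\cP_2(\R^m)$ that are $\gamma$-H\"older with constant $\ell$. For $\gamma\in(1,2]$, let $\Lambda^\gamma$ consist of the $\varphi\in\Lambda^1$ such that
\[
\big|\varphi(x+y,\law(X+Y))+\varphi(x-y,\law(X-Y))-2\varphi(x,\law(X))\big|\le\ell\,(|y|+\|Y\|_2)^\gamma
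\]
for all $x,y\in\R^m$ and all square integrable $X,Y$, where $\|Y\|_2:=\E[|Y|^2]^{1/2}$. For $p>1$ put
\[
r:=\min\Big\{2,\frac p{p-1}\Big\},\qquad
\cR_{p,\gamma}(\eps):=\begin{cases}\eps^{r\gamma/(r+\gamma)}&\text{if }\gamma<r,\\ \eps^{r/2}&\text{if }\gamma\ge r\text{ and }r<2,\\ \eps\log(1/\eps)&\text{if }\gamma=r=2.\end{cases}
\]

\begin{theorem}\label{thm:power}
Let $p\in(1,\infty)$, $\gamma\in(0,2]$ and $f_1=|z|^p/p$.
\begin{itemize}
\item[(i)] Assume (A2), that $\sigma\sigma^\top$ is invertible, that $|F|,|f_2|\le\ell$, and that $f_2(t,\cdot,\cdot)\in\Lambda^\gamma$, $F\in\Lambda^{\gamma\wedge1}$ and $b(t,\cdot,\cdot)\in\Lambda^{\gamma\vee1}$. There is $C=C(p,\gamma,d,\ell,\sigma)$ such that $|\cV_\eps-\cV|\le C\,\cR_{p,\gamma}(\eps)$ on $[0,1]\times\cP_2(\R^m)$ for all $\eps\in(0,1/2]$.
\item[(ii)] Let $m=d$, $b=0$ and $\sigma=\mathrm{Id}$. There are $F,f_2$ as in (i) for some $\ell$, depending neither on $\mu$ nor on $\eps$, and $c>0$, such that $\cV(0,\delta_0)-\cV_\eps(0,\delta_0)\ge c\,\cR_{p,\gamma}(\eps)$ for all small $\eps$.
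\end{itemize}
\end{theorem}

Since the examples in (ii) do not depend on $\mu$, these are also the optimal rates for \eqref{eq:euclid}. The case $p=\gamma=2$ extends the rate of \cite{CD1,CD2,CG} to the Wasserstein space. For $p>2$ and semiconvex data, the best uniform exponent is $p/(2p-2)$, which addresses the question in \cite{CG}; see Remark \ref{rem:CG}.

The main idea is simple. The first order problem has no information constraint, so we may use anticipating controls in it. Given an adapted control $q$ for the noisy problem, the control
\[
q(t)+\sqrt\eps\,\frac{W(t+h)-W(t)}h
\]
reproduces the noisy trajectory, without noise, up to an error of order $\sqrt{\eps h}$. The added term is centered and independent of $q(t)$. It therefore costs only a second difference of $g$. Backward increments give the opposite comparison. To reach the exact rate \eqref{eq:rate}, we let the window $h$ be random and grow with the momentum, which we obtain by duality.

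Anticipating controls are familiar from duality in stochastic control, see \cite{DFG} and the references there. Our dual estimate, in which a noise term is offset by a convexity gap, is analogous to the offset complexity bounds of \cite{RS}. The pathwise treatment of McKean--Vlasov equations goes back to Tanaka, see \cite{CDFM}.

Section \ref{sec:var} contains the key estimate. Section \ref{sec:limits} proves the results above, and Section \ref{sec:tagged} treats the equation of \cite{Ta}.

\section{A variational estimate}\label{sec:var}

\subsection{Preliminaries}
After a shift of time we may start at time $0$ and work with a horizon $T=1-s\le1$. Then $\cF_t$ is generated by $\cF_0$ and $(W(u))_{u\le t}$, where $\cF_0$ is independent of $W$ and carries a uniform variable. Martingales in this filtration have continuous versions. No constant below depends on $T$.

Let $\cL_0\subset\cL_1\subset\cL_2$ be the spaces of processes in $L^2(\Omega\times[0,T];\R^d)$ that are, respectively, $\cF_0\otimes\mathcal B$-measurable, progressive, and $\cF_T\otimes\mathcal B$-measurable. Put
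\[
Iq(t):=\int_0^tq(u)\diff u,\qquad G(q):=\E\int_0^Tg(t,q(t))\diff t,\qquad\|x\|^2:=\E\bigg[|x(T)|^2+\int_0^T|x(t)|^2\diff t\bigg].
\]
Thus $\|\cdot\|$ is the norm of the Hilbert space $\mathbb X:=L^2(\PP\otimes(\mathrm dt+\delta_T);\R^d)$.

Let $X_0$ be square integrable and let $x$ be a continuous process, not necessarily adapted, with $\E\sup_t|x(t)|^2<\infty$. Under (A2), Picard iteration gives a unique solution of
\[
X(t)=X_0+\int_0^tb(u,X(u),\law(X(u)))\diff u+\sigma x(t).
\]
For two inputs $(X_0,x)$ and $(X_0',x')$, Gronwall's inequality gives
\begin{equation}\label{eq:gronwall}
\|X(t)-X'(t)\|_2\le C\Big(\|X_0-X_0'\|_2+\|x(t)-x'(t)\|_2+\int_0^t\|x(u)-x'(u)\|_2\diff u\Big).
\end{equation}
Define
\[
\Psi(X_0,x):=\E\bigg[F(X(T),\law(X(T)))+\int_0^Tf_2(t,X(t),\law(X(t)))\diff t\bigg]
\]
and $J_\eps(X_0,q):=\Psi(X_0,Iq+\sqrt\eps W)-G(q)$. Then $\cV_\eps$ is the supremum of $J_\eps$ over $q\in\cL_1$ and $\cF_0$-measurable $X_0$ with law $\mu$. Under (A3), it follows from \eqref{eq:gronwall} that
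\begin{equation}\label{eq:lip}
|\Psi(X_0,x)-\Psi(X_0,x')|\le L\|x-x'\|
\end{equation}
for some $L\ge1$ depending only on $\ell$ and $|\sigma|$.

\begin{lemma}\label{lem:relax}
Assume (A1) and (A2). For each $j\in\{0,1,2\}$, the value $\cV$ in \eqref{eq:limit} is the supremum of $J_0(X_0,q)$ over $q\in\cL_j$ and $\cF_0$-measurable $X_0$ with law $\mu$.
\end{lemma}

\begin{proof}
Let $q\in\cL_2$, with noiseless state $X$. Let $\phi(t,X(t))$ be the conditional expectation of $q$ given $(t,X(t))$ on $\Omega\times[0,T]$. By the ordinary chain rule, $(\law(X(\cdot)),\phi)$ solves the continuity equation. By Jensen's inequality, its payoff in \eqref{eq:limit} is at least $J_0(X_0,q)$.

For the converse we use the superposition principle \cite[Theorem 8.2.1]{AGS}: a weakly continuous solution $\mu(\cdot)$ of a continuity equation with velocity in $L^2(\mu(t,\mathrm dx)\diff t)$ is the flow of marginals of a random integral curve $X$ of that velocity. Given an admissible pair in \eqref{eq:limit}, realize $X$ as a function of the $\cF_0$-measurable uniform variable. Then $q(t):=\phi(t,X(t))$ belongs to $\cL_0$ and has the same payoff.
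\end{proof}

The following theorem says that the noise can be absorbed into the control at the price $\cR(\eps)$, provided that we move up one level of information.

\begin{theorem}\label{thm:absorb}
Assume (A1). Let $j\in\{0,1\}$, $q\in\cL_j$, $L\ge1$ and $\eps>0$. For either choice of sign,
\begin{equation}\label{eq:absorb}
\inf_{q'\in\cL_{j+1}}\Big(G(q')+L\big\|Iq'-(Iq\pm\sqrt\eps W)\big\|\Big)\le G(q)+C_dL^2\,\cR(\eps),
\end{equation}
where $C_d$ depends only on $d$.
\end{theorem}

\subsection{Proof of the variational estimate}
Throughout this subsection, $\delta:=\cR(\eps)$. We first turn the definition of $\delta$ into an inequality of Young type.

\begin{lemma}\label{lem:young}
Let $z,\bar z,\xi\in\R^d$, let $\bar q$ be a subgradient of $f_1(t,\cdot)$ at $\bar z$, and let $N\ge1+|\bar z|$. Then
\[
\xi\cdot(z-\bar z)\le f_1(t,z)-f_1(t,\bar z)-\bar q\cdot(z-\bar z)+\delta|z-\bar z|^2+3\delta N^2\Big(2+\frac{4\delta N|\xi|}\eps\Big)^4.
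\]
\end{lemma}

\begin{proof}
For every choice of the arguments, one of the two terms in \eqref{eq:rate} is at most $\delta$. Since $D\ge0$, in both cases
\begin{equation}\label{eq:D}
D\ge\frac{\eps|y|}{\delta M}-\delta M^2.
\end{equation}
Fix a unit vector $e$ and let $B(u):=f_1(t,\bar z+ue)-f_1(t,\bar z)-u\,\bar q\cdot e$. This function is convex and nonnegative, and $B(0)=0$. Let $n\ge1$ be an integer, $0<u\le N$ and $\tau=u/n$. For $1\le i\le n-1$ we have $M(\bar z+i\tau e,\tau e)\le2N$, so \eqref{eq:D} gives
\[
D_i:=B((i+1)\tau)+B((i-1)\tau)-2B(i\tau)\ge\frac{\eps\tau}{2\delta N}-4\delta N^2.
\]
Hence
\[
B(u)=nB(\tau)+\sum_{i=1}^{n-1}(n-i)D_i\ge\frac{(n-1)\eps}{4\delta N}\,u-2n^2\delta N^2.
\]
For $u>N$, convexity gives $B(u)\ge uB(N)/N$. Thus, for all $u\ge0$,
\[
\frac{(n-1)\eps}{4\delta N}\,u\le B(u)+2n^2\delta N(N+u)\le B(u)+\delta u^2+3n^4\delta N^2.
\]
Take $ue=z-\bar z$ and $n=1+\lceil4\delta N|\xi|/\eps\rceil$.
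\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:absorb}]
We may assume $G(q)<\infty$. Since $-W$ is also a Brownian motion, we treat only the plus sign. Put $x:=Iq+\sqrt\eps W$.

\emph{Step 1: Duality.} For $\pi\in\mathbb X$ let $P(t):=\pi(T)+\int_t^T\pi(u)\diff u$. Then $\langle\pi,Iq'\rangle=\E\int_0^TP\cdot q'\diff t$ for $q'\in\cL_2$. Let $Z$ and $\bar Z$ be the orthogonal projections of $P$ onto $\cL_{j+1}$ and $\cL_j$.

On the $L^2$ space $\cL_{j+1}$, the conjugate of the integral functional $G$ is the integral functional of $f_1$, see \cite[Theorem 14.60]{RW}. Moreover, $G$ is proper, convex and lower semicontinuous, and $L\|\cdot-x\|$ is convex and continuous. By the Fenchel--Rockafellar theorem \cite[Section III.4]{ET}, the left side of \eqref{eq:absorb} therefore equals
\[
\sup_{\|\pi\|\le L}\bigg(\langle\pi,x\rangle-\E\int_0^Tf_1(t,Z(t))\diff t\bigg).
\]
Fix $\pi$ with $\|\pi\|\le L$ for which the last integral is finite.

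Let $\cG_t:=\cF_0$ if $j=0$ and $\cG_t:=\cF_t$ if $j=1$. Then $\bar Z(t)=\E[Z(t)\mid\cG_t]=\E[P(t)\mid\cG_t]$ for almost every $t$. The variable $P^*:=\sup_t|P(t)|$ satisfies $\|P^*\|_2\le\sqrt2L$. Put
\[
N(t):=1+\sup_{u\le t}\E[P^*\mid\cG_u],\qquad h(t):=\frac{\delta^2N(t)^2}\eps.
\]
These processes are continuous, nondecreasing and adapted to $(\cG_t)$. We have $N(t)\ge1+|\bar Z(t)|$, and Doob's inequality gives $\|N(T)\|_2\le4L$.

\emph{Step 2: Smoothing the noise.} We construct $\xi\in\cL_{j+1}$ such that
\begin{equation}\label{eq:xi}
\E[\xi(t)\mid\cG_t]=0,\qquad\E\big[|\xi(t)|^4\mid\cG_t\big]\le C_d\Big(\frac\eps{\delta N(t)}\Big)^4,\qquad\|I\xi-\sqrt\eps W\|\le C_d\,\delta L.
\end{equation}
Note that $\eps/h(t)=(\eps/(\delta N(t)))^2$ and $\eps\,\E[h(T)]\le16\delta^2L^2$.

If $j=0$, then $h$ is $\cF_0$-measurable and constant in time. Take $\xi(t):=\sqrt\eps\,\big(W(t)-W((t-h)^+)\big)/h$. Given $\cF_0$, this is a centered Gaussian vector with covariance at most $(\eps/h)\mathrm{Id}$. Moreover,
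\[
I\xi(t)=\sqrt\eps\int_0^t\min\Big\{1,\frac{t-u}h\Big\}\diff W(u),
\]
so that $\E|I\xi(t)-\sqrt\eps W(t)|^2\le d\eps\,\E[h]$. This proves \eqref{eq:xi}.

If $j=1$, take the It\^o integral
\[
\xi(t):=\sqrt\eps\int_t^T\frac{1_{\{u-t\le h(u)\}}}{h(u)}\diff W(u).
\]
Its integrand is bounded and adapted, so $\E[\xi(t)\mid\cF_t]=0$. Where the integrand is not zero, we have $h(u)\ge\max\{h(t),u-t\}$. The quadratic variation of each coordinate is thus at most
\[
\eps\int_t^\infty\frac{\diff u}{\max\{h(t),u-t\}^2}=\frac{2\eps}{h(t)}.
\]
The conditional Burkholder--Davis--Gundy inequality gives the second bound in \eqref{eq:xi}. By the stochastic Fubini theorem,
\[
I\xi(t)-\sqrt\eps W(t)=\sqrt\eps\int_0^T\bigg(\frac{\mathrm{Leb}\big([u-h(u),u]\cap[0,t]\big)}{h(u)}-1_{\{u\le t\}}\bigg)\diff W(u).
\]
The integrand is bounded by $1$ and vanishes unless $u\le h(T)$ or $t<u\le t+h(T)$. It\^o's isometry gives $\E|I\xi(t)-\sqrt\eps W(t)|^2\le2d\eps\,\E[h(T)]$ for all $t\le T$, and \eqref{eq:xi} follows.

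\emph{Step 3: Conclusion.} Since $q\in\cL_j$ and $\xi\in\cL_{j+1}$, the last bound in \eqref{eq:xi} and Fenchel's inequality give
\begin{align}
\langle\pi,x\rangle&\le\E\int_0^T\big(\bar Z\cdot q+Z\cdot\xi\big)\diff t+C_d\delta L^2\notag\\
&\le G(q)+\E\int_0^T\big(f_1(t,\bar Z)+\xi\cdot(Z-\bar Z)\big)\diff t+C_d\delta L^2,\label{eq:dual}
\end{align}
where we also used $\E[\xi(t)\cdot\bar Z(t)]=0$. Apply Lemma \ref{lem:young} to $(Z(t),\bar Z(t),\xi(t),N(t))$, with $\bar q$ the subgradient of minimal norm, and condition on $\cG_t$. Since $\bar q$ is $\cG_t$-measurable, the term $\bar q\cdot(Z-\bar Z)$ disappears; to justify this, work on the sets $\{|\bar q|\le k\}\in\cG_t$. By \eqref{eq:xi}, the conditional expectation of $(2+4\delta N|\xi|/\eps)^4$ is at most $C_d$. Hence, for almost every $t$,
\[
\E\big[f_1(t,\bar Z)+\xi\cdot(Z-\bar Z)\big]\le\E\big[f_1(t,Z)+\delta|Z-\bar Z|^2+C_d\delta N^2\big]\le\E[f_1(t,Z)]+C_d\delta L^2.
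\]
Inserting this in \eqref{eq:dual} and taking the supremum over $\pi$ proves \eqref{eq:absorb}.
\end{proof}

\section{Small noise limits for controlled McKean--Vlasov diffusions}\label{sec:limits}

\subsection{General convex Hamiltonians}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $q\in\cL_1$. By Lemma \ref{lem:relax} and \eqref{eq:lip}, every $q'\in\cL_2$ satisfies
\[
\cV\ge J_0(X_0,q')\ge\Psi(X_0,Iq+\sqrt\eps W)-G(q')-L\|Iq'-(Iq+\sqrt\eps W)\|.
\]
Theorem \ref{thm:absorb} with $j=1$ yields $\cV\ge J_\eps(X_0,q)-C_dL^2\cR(\eps)$. Now let $q\in\cL_0$. Every $q'\in\cL_1$ satisfies
\[
\cV_\eps\ge J_\eps(X_0,q')\ge\Psi(X_0,Iq)-G(q')-L\|Iq'-(Iq-\sqrt\eps W)\|,
\]
and the case $j=0$ yields $\cV_\eps\ge J_0(X_0,q)-C_dL^2\cR(\eps)$. Taking suprema over $(X_0,q)$ proves the estimate.

A bounded uniformly continuous function on a metric space is a uniform limit of bounded Lipschitz functions. Both values are $1$-Lipschitz in $F$ for the supremum norm, so the last assertion follows.
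\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Fix $z$ and $y=\eta e$, with $\eta>0$ and $|e|=1$. Write $M=M(z,y)$ and $D=D(z,y)$, and let $\varrho\le1$ be the corresponding minimum in \eqref{eq:rate}. It suffices to construct, for each $\kappa>0$, data for which $\cV-\cV_\eps\ge\varrho/4-2\kappa$.

\emph{Step 1: The data.} Let $\bar q\in\partial f_1(z)$ and $\theta:=M^{-2}$. For constants $K,K'$ to be chosen, take $x_0$ with $|x_0|=|\bar q|+2K$ and put
\[
\nu(t):=\theta\delta_{t\bar q}+(1-\theta)\delta_{x_0},\qquad f_2(t,x,\mu):=-\min\{\cW_2(\mu,\nu(t)),K'\},\qquad F:=f_2(1,\cdot,\cdot).
\]
We start from $\nu(0)$. Following the curve $\nu$ shows that $\cV(0,\nu(0))\ge-\theta g(\bar q)$. We shall prove that
\begin{equation}\label{eq:goal}
-\theta g(\bar q)-J_\eps(X_0,q)\ge\varrho/4-2\kappa
\end{equation}
for every admissible $(X_0,q)$. This is clear if $G(q)>\theta g(\bar q)+1$, so assume the opposite inequality.

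Let $A:=\{X_0=0\}\in\cF_0$, which has probability $\theta$, and put
\[
Y(t):=1_A(X(t)-t\bar q)=1_A\big(Iq(t)-t\bar q+\sqrt\eps W(t)\big).
\]
For every $k$ we have $g(q)\ge k|q|-\max_{|z'|\le k}f_1(z')$. Hence the variables $Y(t)$, as $t$, $A$ and $q$ vary, form a uniformly integrable family that does not depend on $K$ or $K'$. Choose these constants so that $M\,\E[|Y(t)|1_{\{|Y(t)|>K\}}]\le\kappa$ and $M\,\E|Y(t)|\le K'$ throughout the family.

On $A\cap\{|Y(t)|\le K\}$, the distance from $X(t)$ to the support of $\nu(t)$ equals $|Y(t)|$. By the Cauchy--Schwarz inequality,
\[
\E\big[|Y(t)|1_{\{|Y(t)|\le K\}}\big]\le\sqrt\theta\,\cW_2(\law(X(t)),\nu(t)).
\]
Therefore $-f_2(t,X(t),\law(X(t)))\ge M\,\E|Y(t)|-\kappa$. Since $g\ge0$, we obtain
\begin{equation}\label{eq:reduce}
-\theta g(\bar q)-J_\eps(X_0,q)\ge\E\bigg[1_A\bigg(\int_0^1g(q(t))-g(\bar q)+M|Y(t)|\diff t+M|Y(1)|\bigg)\bigg]-2\kappa.
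\end{equation}

\emph{Step 2: A test function.} The function $B(u):=f_1(z+ue)-f_1(z)-u\,\bar q\cdot e$ is convex and nonnegative, with $B(0)=0$ and $B(\eta)+B(-\eta)=D$. Hence $B(u)\le D|u|/\eta$ for $|u|\le\eta$. Put
\[
\lambda:=\max\Big\{\sqrt{\eps\eta/M},\ 2D/M\Big\},\qquad\psi(u):=\eta\lambda\big(1-\cos(u/\lambda)\big).
\]
Then $|\psi'(u)|\le\eta\min\{1,|u|/\lambda\}$ and $\psi''(u)\ge(\eta/\lambda)(1-|u|/\lambda)$, so that
\begin{equation}\label{eq:test}
\frac\eps2\psi''(u)-B(-\psi'(u))+M|u|\ge\frac{\eps\eta}{2\lambda}+|u|\Big(M-\frac{\eps\eta}{2\lambda^2}-\frac D\lambda\Big)\ge\frac{\eps\eta}{2\lambda}.
\end{equation}
Below, the derivatives of $\psi$ are evaluated at $e\cdot Y(t)$. Since $g(\bar q)=z\cdot\bar q-f_1(z)$, Fenchel's inequality gives
\[
g(q)-g(\bar q)\ge(z-\psi'e)\cdot(q-\bar q)-B(-\psi').
\]
By It\^o's formula,
\[
\E\bigg[1_A\int_0^1g(q)-g(\bar q)\diff t\bigg]\ge\E\bigg[1_A\bigg(z\cdot Y(1)-\psi(e\cdot Y(1))+\int_0^1\frac\eps2\psi''-B(-\psi')\diff t\bigg)\bigg].
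\]
The two terminal terms together are at least $-(|z|+\eta)|Y(1)|\ge-M|Y(1)|$. By \eqref{eq:test}, the expectation in \eqref{eq:reduce} is therefore at least
\[
\frac{\theta\eps\eta}{2\lambda}=\min\bigg\{\frac12\sqrt{\frac{\eps\eta}{M^3}},\ \frac{\eps\eta}{4MD}\bigg\}\ge\frac\varrho4.
\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
(a) If $f_1$ is not strictly convex, then $D(z,y)=0$ for some $z$ and $y\ne0$, so $\cR(\eps)\ge c\sqrt\eps$. If $f_1$ is strictly convex, then for $\kappa>0$ the function $D$ is bounded away from zero on the compact set $\{|y|\ge\kappa^2M^3\}$. Thus $\cR(\eps)\le\max\{C_\kappa\eps,\kappa\sqrt\eps\}$.

(b) The restriction of $f_1$ to a line has a second order expansion at some point $z$. Along this line, $D(z,y)\le C|y|^2$ for $|y|\le1$. Taking $|y|=\eps^{1/3}$ gives the lower bound. The assumption on $\partial_{zz}f_1$ implies $D\ge c'M^{-4}|y|^2$. The inequality $\min\{a,a'\}\le a^{1/3}a'^{2/3}$ then bounds the minimum in \eqref{eq:rate} by $(\eps^2|y|^2/(M^4D))^{1/3}\le C\eps^{2/3}$.

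(c) Here $D(z,y)\ge2|y|^p/p$, with equality at $z=0$. The terms $\eps|y|^{1-p}$ and $\sqrt{\eps|y|}$ balance at $|y|=\eps^{1/(2p-1)}$, which gives both bounds.
\end{proof}

\begin{remark}\label{rem:cont}
Convergence can fail for bounded continuous $F$, even if $f_1$ is coercive. Let $m=d=2$, $b=0$, $f_2=0$, $\sigma=\mathrm{Id}$, and let $f_1$ be the conjugate of $g(q)=|q_1|^{3/2}+\exp(q_2^4)-1$. Start from $\delta_0$ with $\eps=1/n$ and use the control $(2^n1_A,0)$, where $A\in\cF_0$ has probability $4^{-n}$. This control costs $2^{-n/2}$. Its terminal law $\nu_n$ satisfies $\int g\diff\nu_n=\infty$. By lower semicontinuity, there is $a_n\in(0,1/n)$ such that $\int g\diff\nu\ge1$ whenever $\cW_2(\nu,\nu_n)\le a_n$.

The laws $\nu_n$ converge weakly to $\delta_0$ and have second moments at least $1$, so they have no accumulation point in $\cP_2$. Hence $F(\nu):=\sup_n(1-\cW_2(\nu,\nu_n)/a_n)^+$ is continuous. Jensen's inequality gives $\cV(0,\delta_0)\le\sup_\nu(F(\nu)-\int g\diff\nu)\le0$, whereas $\cV_{1/n}(0,\delta_0)\ge1-2^{-n/2}$.
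\end{remark}

\subsection{Power Hamiltonians}
Here $g(q)=|q|^{p'}/p'$ with $p'=p/(p-1)$. A deterministic window now suffices, but for $\gamma>1$ we shrink it near one end of the time interval.

\begin{proof}[Proof of Theorem \ref{thm:power}(i)]
Put $\omega:=1$ if $p\ge2$ and $\omega:=1+g$ if $p<2$. We have $|\nabla g|\le C(1+g)$ and
\begin{equation}\label{eq:taylor}
g(q+w)\le g(q)+\nabla g(q)\cdot w+C\omega(q)\big(|w|^r+|w|^{p'}\big).
\end{equation}
Let $\kappa:=\gamma\wedge r$ and $h:=\eps^{(r-\kappa)/(r+\kappa)}\in[\eps,1]$. Set $\tau:=h$ if $\gamma\le1$ and $\tau:=\eps$ if $\gamma>1$. Define
\[
a(t):=(t+\tau)e^{t/h},\qquad\lambda:=a'/a,\qquad k(t):=\min\{h,t+\tau\}.
\]
Then $k\ge\eps$, $1\le\lambda\le2/k$, and $\int_t^\infty a(t)^2a(u)^{-2}\diff u\le k(t)$.

\emph{Step 1: Bounds on the controls.} Since $|\Psi|\le2\ell$, comparison with the zero control shows that only controls with $G(q)\le4\ell$ matter in either problem.

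If $p<2$ and $\gamma>1$, we may also assume $\sup_t\E[g(q(t))]\le C$. Indeed, replace $q$ by zero on the deterministic set $S:=\{t:\E[g(q(t))]\ge2L\|q(t)\|_2\}$. By \eqref{eq:lip}, this changes $\Psi$ by at most $2L\int_S\|q(t)\|_2\diff t$, so the payoff does not decrease. For $t\notin S$, since $p'>2$, we have $\E[g(q(t))]<2L(p'\,\E[g(q(t))])^{1/p'}$, which gives the bound.

Thus either $\E[\omega(q(t))]$ is bounded in $t$, or it has bounded integral and $k\equiv h$. In both cases
\begin{equation}\label{eq:weight}
\int_0^T\E[\omega(q(t))]\Big(\frac\eps{k(t)}\Big)^{r/2}\diff t\le C\int_0^1\Big(\frac\eps{k(t)}\Big)^{r/2}\diff t,
\end{equation}
and the same holds with $k(T-t)$ on the left.

\emph{Step 2: Removing the noise.} Let $q\in\cL_1$, with noisy state $X$. Put
\[
R(t):=\sqrt\eps\int_t^T\frac{a(t)}{a(u)}\diff W(u),\qquad Y:=X+\sigma R.
\]
The vector $R(t)$ is centered Gaussian and independent of $\cF_t$, with $\|R(t)\|_2^2\le d\eps k(t)$. Also $R(t)=R(0)+\int_0^t\lambda R\diff u-\sqrt\eps W(t)$. Hence $Y$ solves the noiseless equation with the control $q+w\in\cL_2$, where
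\[
w:=\lambda R+\sigma^\top(\sigma\sigma^\top)^{-1}\big(b(t,X,\law(X))-b(t,Y,\law(Y))\big).
\]
For $\varphi\in\Lambda^\beta$ with $\beta\in(0,2]$,
\begin{equation}\label{eq:sym}
\big|\E[\varphi(Y(t),\law(Y(t)))\mid\cF_t]-\varphi(X(t),\law(X(t)))\big|\le C(\eps h)^{\beta/2}.
\end{equation}
This is immediate if $\beta\le1$. If $\beta>1$, replacing $R(t)$ by $-R(t)$ changes neither $\law(Y(t))$ nor the conditional expectation. Averaging over the two signs produces the second difference in the definition of $\Lambda^\beta$.

Applied to $b$, \eqref{eq:sym} gives $|\E[w(t)\mid\cF_t]|\le C(\eps h)^{\gamma/2}$. Moreover $|w|\le C\lambda(|R|+\|R\|_2)$. Since $\eps/k\le1$ and $p'\ge r$, it follows that
\[
\E\big[|w(t)|^r+|w(t)|^{p'}\mid\cF_t\big]\le C(\eps/k(t))^{r/2}.
\]
As $q(t)$ is $\cF_t$-measurable, \eqref{eq:taylor} and \eqref{eq:weight} yield
\[
G(q+w)\le G(q)+C(\eps h)^{\gamma/2}+C\int_0^1(\eps/k(t))^{r/2}\diff t.
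\]
The running rewards of $X$ and $Y$ are compared by \eqref{eq:sym}, and $Y(T)=X(T)$. Finally, using the same control from $X_0$ instead of $Y(0)$ changes the state by at most $C\sqrt{\eps\tau}$ in $L^2$, by \eqref{eq:gronwall}. Altogether, $J_0(X_0,q+w)\ge J_\eps(X_0,q)-C\mathcal E$, where
\[
\mathcal E:=(\eps\tau)^{(\gamma\wedge1)/2}+(\eps h)^{\gamma/2}+\int_0^1(\eps/k(t))^{r/2}\diff t.
\]
Lemma \ref{lem:relax} gives $\cV\ge\cV_\eps-C\mathcal E$.

\emph{Step 3: Adding the noise.} Let $q\in\cL_0$, with noiseless state $X$. This time put
\[
R(t):=\sqrt\eps\int_0^t\frac{a(T-t)}{a(T-u)}\diff W(u),\qquad Y:=X+\sigma R.
\]
Then $R$ is independent of $\cF_0$, and $\|R(t)\|_2^2\le d\eps k(T-t)$. Define $w$ as before, with $-\lambda(T-t)$ in place of $\lambda(t)$. The process $Y$ is the noisy state that starts from $X_0$ with the control $q+w\in\cL_1$. The estimates of Step 2 hold with $\cF_0$ in place of $\cF_t$ and $k(T-t)$ in place of $k(t)$. The only endpoint error is now $\|Y(T)-X(T)\|_2\le C\sqrt{\eps\tau}$. Hence $\cV_\eps\ge\cV-C\mathcal E$.

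\emph{Step 4: The size of $\mathcal E$.} By the choice of $h$,
\[
(\eps h)^{\gamma/2}\le(\eps h)^{\kappa/2}=(\eps/h)^{r/2}=\eps^{r\kappa/(r+\kappa)}.
\]
The first term of $\mathcal E$ equals $(\eps h)^{\gamma/2}$ or $\eps$. The integral is at most $(\eps/h)^{r/2}+\int_0^1(\eps/(t+\eps))^{r/2}\diff t$. The last integral is $O(\eps^{r/2})$ if $r<2$ and $O(\eps\log(1/\eps))$ if $r=2$. Thus $\mathcal E\le C\cR_{p,\gamma}(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}(ii)]
Fix a unit vector $e$. Let $z:=0$ if $p\ge2$ and $z:=e$ if $p<2$, so that $\nabla f_1(z)=\nabla g(z)=z$. The function $B(q):=g(q)-g(z)-z\cdot(q-z)$ is convex, nonnegative and superlinear. Choose $K>0$ such that $3(|q-z|-K)^+\le B(q)/2$ for all $q$. With $\chi(u):=|u|^\gamma/(1+|u|^\gamma)$, put
\[
F(x):=\min\big\{1,\ z\cdot(x-z)-|x-z|+3(|x-z|-K-1)^+\big\},\qquad f_2(t,x):=-\chi(e\cdot(x-tz)).
\]
These data satisfy the assumptions of (i). The control $q\equiv z$ shows that $\cV(0,\delta_0)\ge-g(z)$.

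Let $q\in\cL_1$, $X=Iq+\sqrt\eps W$ and $Y(t):=e\cdot(X(t)-tz)$. By Jensen's inequality,
\[
3(|X(1)-z|-K-1)^+\le\frac12\int_0^1B(q(t))\diff t+3(\sqrt\eps|W(1)|-1)^+.
\]
The last term has expectation $O(\eps^2)$. Hence
\begin{equation}\label{eq:low}
-g(z)-J_\eps(0,q)\ge\E\bigg[\int_0^1\frac12B(q(t))+\chi(Y(t))\diff t+|Y(1)|\bigg]-C\eps^2.
\end{equation}
Let $r':=r/(r-1)=\max\{p,2\}$. Fenchel's inequality at $z-2\alpha e$ gives a constant $C_0>0$ such that
\[
\tfrac12B(q)\ge-\alpha\,e\cdot(q-z)-C_0|\alpha|^{r'}\qquad\text{for }|\alpha|\le1/4.
\]
Let $\psi(t,u)$ be continuous on $[0,1]\times\R$ and smooth for $t<1$, with $|\partial_u\psi|\le1/4$ and $\psi(1,u)\le|u|$. Take $\alpha=\partial_u\psi(t,Y(t))$ and apply It\^o's formula in \eqref{eq:low}. This gives
\begin{equation}\label{eq:low2}
\cV(0,\delta_0)-\cV_\eps(0,\delta_0)\ge\psi(0,0)+\inf_{t<1,\,u}\Big[\partial_t\psi+\frac\eps2\partial_{uu}\psi-C_0|\partial_u\psi|^{r'}+\chi\Big]-C\eps^2.
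\end{equation}
We choose $\psi$ according to the three cases in $\cR_{p,\gamma}$. Below, $c\in(0,1/4]$ is a small constant and $\zeta$ is a standard normal variable.

If $\gamma<r$, let $\varrho:=\eps^{r\gamma/(r+\gamma)}$, $\lambda:=\varrho^{1/\gamma}$ and $a:=c\varrho^{1/r'}$, so that $\eps a/\lambda=c\varrho$. Take $\psi=a\lambda(1-\cos(u/\lambda))$. For $|u|\le\lambda$ we have $\frac\eps2\partial_{uu}\psi\ge c\varrho/4$. For $|u|>\lambda$ we have $\frac\eps2\partial_{uu}\psi+\chi\ge(1-c)\varrho/2$. The bracket in \eqref{eq:low2} is therefore at least $(c/4-C_0c^{r'})\varrho\ge c\varrho/8$.

If $\gamma\ge r$ and $r<2$, take $\psi=a\,\E|u+\sqrt{\eps(1-t)}\,\zeta|$ with $a:=c\eps^{(r-1)/2}$. This function solves the backward heat equation. The right side of \eqref{eq:low2} is thus at least $(c\sqrt{2/\pi}-C_0c^{r'})\eps^{r/2}-C\eps^2$.

If $\gamma=r=2$, we use the Cole--Hopf transform, as in \cite{QSTY,CD1}:
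\[
\psi=-\frac\eps{2C_0}\log\E\exp\Big(-\frac{C_0}{2\eps}\big|u+\sqrt{\eps(1-t)}\,\zeta\big|\Big).
\]
The bracket equals $\chi\ge0$. Since $\E e^{-\beta|\zeta|}\le1/\beta$ for $\beta>0$, we have $\psi(0,0)\ge\frac\eps{2C_0}\log\frac{C_0}{2\sqrt\eps}$. In each case the claim follows.
\end{proof}

\begin{remark}\label{rem:CG}
The proof of Theorem \ref{thm:power}(i) gives two further facts.
\begin{itemize}
\item The bounds for $p=2$ hold for every $f_1$ satisfying (A1) such that $f_1(t,z)-c|z|^2$ is convex in $z$ for some $c>0$. Indeed, $\nabla g(t,\cdot)$ is then Lipschitz uniformly in $t$, so $|\nabla g|^2\le Cg$ and \eqref{eq:taylor} holds with $\omega=1$.
\item Consider \eqref{eq:euclid} with $f_1=|z|^p/p$, $p>2$, and bounded Lipschitz data. For $f_2$ we used only the lower bound in \eqref{eq:sym}, and $R(t)$ is an isotropic Gaussian vector. So $|v_\eps-v_0|\le C\eps^{p/(2p-2)}$ as soon as $\Delta f_2\ge-\ell$.

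Semiconvexity of $F$ does not improve this exponent. Take $f_2=0$ and $F=a|\sin x_1|$ with $0<a\le1$, which is periodic, $1$-Lipschitz and $1$-semiconvex. Then $v_0(0,0)\le a^p/p$, while the zero control gives $v_\eps(0,0)\ge ca\sqrt\eps$. If $a$ is a small multiple of $\eps^{1/(2p-2)}$, the difference is at least $c'\eps^{p/(2p-2)}$. Thus $p/(2p-2)$ is the best exponent for estimates that are uniform over Lipschitz semiconvex data.
\end{itemize}
\end{remark}

\subsection{Classical solutions}
Call a solution \emph{classical} if it is jointly continuous together with the derivatives that appear in the equation, and if its derivatives in space and measure are bounded.

\begin{proposition}\label{prop:verif}
Under (A1) and (A2), every classical solution $v$ of \eqref{eq:HJB} equals the value function \eqref{eq:value}.
\end{proposition}

\begin{proof}
For $q\in\cL_1$ put $Z(t):=\sigma^\top\partial_\mu v(t,\mu(t))(X(t))$. This process is bounded by a constant $K$ independent of $q$. The chain rule along flows of measures \cite[Section 5.6]{CaDe} states that
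\[
\frac{\mathrm d}{\mathrm dt}v(t,\mu(t))=\partial_tv+\E\Big[\partial_\mu v\cdot(b+\sigma q)+\frac\eps2\Tr[\sigma\sigma^\top\partial_x\partial_\mu v]\Big].
\]
Together with \eqref{eq:HJB}, it gives
\begin{equation}\label{eq:gap}
v(0,\mu)-J_\eps(X_0,q)=\E\int_0^Tf_1(t,Z(t))+g(t,q(t))-q(t)\cdot Z(t)\diff t\ge0.
\end{equation}
It remains to make this gap small. Let $\hat q(t,z)$ maximize $q\cdot z-g(t,q)-|q|^2/(2n)$, and let $f^n(t,z)$ be the maximum. This is the Moreau envelope of $f_1$. Hence $\hat q=\partial_zf^n$, $|\hat q|\le n|z|$, and $f^n(t,\cdot)\uparrow f_1(t,\cdot)$ locally uniformly.

Given a partition $(t_i)$, define recursively $q(t):=\hat q(t,Z(t_i))$ on $[t_i,t_{i+1})$. On this interval, the integrand in \eqref{eq:gap} is at most
\[
\sup_{|z|\le K}(f_1-f^n)(t,z)+2nK|Z(t)-Z(t_i)|.
\]
For fixed $n$, the controls are bounded by $nK$. So $\sup_t|X(t)|$ is dominated by a square integrable variable independent of the partition, and the laws $\mu(t)$ stay in a compact subset of $\cP_2$. Also $\|X(t)-X(t_i)\|_2\to0$ uniformly as the mesh tends to zero. Since $\partial_\mu v$ is bounded and uniformly continuous on compact sets, the expectation of the second term tends to zero with the mesh. The integral of the first term tends to zero as $n\to\infty$, by (A1).
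\end{proof}

\section{The equation with an uncontrolled flow of measures}\label{sec:tagged}

With $\eps=1/n$, the second order equation in \cite[Theorem 1.1]{Ta} is
\begin{equation}\label{eq:tagged}
\begin{cases}
\partial_t\cU_\eps+b\cdot\partial_x\cU_\eps+\frac\eps2\Tr[\sigma\sigma^\top\partial_{xx}\cU_\eps]+f_1(t,\sigma^\top\partial_x\cU_\eps)+f_2\\[1mm]
\displaystyle\qquad+\int\Big(b(t,y,\mu)\cdot\partial_\mu\cU_\eps(y)+\frac\eps2\Tr[\sigma\sigma^\top\partial_y\partial_\mu\cU_\eps(y)]\Big)\mu(\mathrm dy)=0,\\[1mm]
\cU_\eps(1,x,\mu)=F(x,\mu).
\end{cases}
\end{equation}
That theorem asserts that $\cU_\eps(s,\xi,\mu)$ converges to a version of \eqref{eq:limit} conditioned on $\cF_s$, whenever $\xi$ is $\cF_s$-measurable with absolutely continuous law $\mu$.

Here is a counterexample. Take $m=d=1$, $\sigma=1$, $b=f_2=0$, $f_1=z^2/2$ and $F(x,\mu)=\sin(\int y\,\mu(\mathrm dy))$. Then $\cU_\eps\equiv F$ is a classical solution for every $\eps$. For $s=1/2$ and $\xi=W(1/2)$ its value is $0$. On the other hand, $\phi\equiv1$ gives $\cV(s,\mu)\ge\sin(1/2)-1/4>0$. Conditioning plays no role, since neither $F$ nor $\phi$ depends on $x$.

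The reason is that a change of drift by Girsanov's theorem moves a single particle and leaves the flow of laws in the coefficients unchanged. The representation \cite[Theorem 2.1]{Ta} lets that flow move as well. The limit for \eqref{eq:tagged} is instead the following.

\begin{proposition}
Assume (A1) and (A2), let $f_2(t,\cdot,\cdot)$ be $\ell$-Lipschitz, and let $F$ be continuous. Let $\cU_\eps$ be classical solutions of \eqref{eq:tagged}. Fix $(s,x,\mu)$, and let $\nu_\eps(t)$ be the law of the McKean--Vlasov state with $q=0$ and $\nu_\eps(s)=\mu$. Then, as $\eps\to0$,
\[
\cU_\eps(s,x,\mu)\to\sup_{\varphi\in L^2([s,1];\R^d)}\bigg(F(\Phi(1),\nu_0(1))+\int_s^1f_2(t,\Phi(t),\nu_0(t))-g(t,\varphi(t))\diff t\bigg),
\]
where $\Phi'=b(t,\Phi,\nu_0(t))+\sigma\varphi$ and $\Phi(s)=x$. Under (A3) the error is at most $C(d,\ell,|\sigma|)\sqrt\eps$, and this order is optimal for every $f_1$.
\end{proposition}

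\begin{proof}
Let $X^{\eps,q}$ start from $x$ at time $s$ and solve $\mathrm dX=(b(t,X,\nu_\eps(t))+\sigma q)\diff t+\sqrt\eps\sigma\diff W$. The chain rule applied to $\cU_\eps(t,X^{\eps,q}(t),\nu_\eps(t))$ gives the analogue of \eqref{eq:gap}, with $Z=\sigma^\top\partial_x\cU_\eps$. The proof of Proposition \ref{prop:verif} therefore shows that
\[
\cU_\eps(s,x,\mu)=\sup_q\E\bigg[F(X^{\eps,q}(1),\nu_\eps(1))+\int_s^1f_2(t,X^{\eps,q}(t),\nu_\eps(t))-g(t,q(t))\diff t\bigg].
\]
At $\eps=0$ each payoff is an average of deterministic payoffs, so the right side is the asserted limit. Gronwall's inequality gives, uniformly in $q$,
\[
\cW_2(\nu_\eps(t),\nu_0(t))\le C\sqrt\eps,\qquad|X^{\eps,q}(t)-X^{0,q}(t)|\le C\sqrt\eps\,\Big(1+\sup_{u\le1}|W(u)|\Big).
\]
This proves the estimate under (A3).

For continuous $F$, only controls with $G(q)\le C$ matter, because the rewards are bounded. Since $|q|\le g(t,q)+\sup_{|z|\le1}f_1(t,z)$, the corresponding variables $X^{0,q}(1)$ are bounded in $L^1$ and hence tight. For compact $K\subset\R^m$, continuity of $F$ holds uniformly at the points of $K\times\{\nu_0(1)\}$. The payoffs therefore converge uniformly over these controls.

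For optimality, take $m=d$, $b=0$, $f_2=0$, $\sigma=\mathrm{Id}$ and the $1$-Lipschitz function $F(x,\mu)=\sqrt\eps\int\cos(y_1/\sqrt\eps)\,\mu(\mathrm dy)$. Then $\cU_\eps=e^{-(1-t)/2}F$ solves \eqref{eq:tagged} for every $f_1$. The first order value is $F$, so the error at $(0,x,\delta_0)$ is $(1-e^{-1/2})\sqrt\eps$.
\end{proof}

\end{document}
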